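\documentclass[a4paper,UKenglish,cleveref]{lipics-v2019}
\usepackage{amsmath,amssymb,xspace}
\newcommand{\cli}{\textsc{Maximum Clique}\xspace}
\newcommand{\mis}{\textsc{MIS}\xspace}
\newcommand{\Subd}{\mathrm{Subd}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\iv}[2]{\langle #1,\,#2\rangle}

\title{Maximum Clique in Unit Multiple-Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximability of \cli when each vertex is represented by a few
intervals, all of the same length. The problem is known to be NP-hard in unit
2-interval, unit 3-track, and unit 3-circular track graphs [Francis et al.~'15].
The reduction starts from planar graphs, and leaves open whether these classes
admit a polynomial-time approximation scheme. We show that \cli is APX-hard in
all three, even when a representation is given.

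For unit 2-interval graphs, we represent the complement of the 4-subdivision of
an arbitrary graph. This also excludes an exact algorithm running in time
$2^{o(n)}$, under the Exponential-Time Hypothesis. For unit 3-track graphs, we
represent the complements of certain graphs described by two increasing maps.
We then show that a constraint system can be rewired along increasing maps
while keeping a constant fraction of its gap.
\end{abstract}

\section{Introduction}

A \emph{$t$-interval graph} is the intersection graph of sets that are unions of
$t$ intervals of the real line. In a \emph{$t$-track graph} there are $t$
disjoint lines, the \emph{tracks}, and every vertex has one interval on each.
Replacing lines by circles and intervals by arcs gives \emph{$t$-circular
interval} and \emph{$t$-circular track} graphs. Each class has a \emph{unit}
version, where all the intervals or arcs have the same length. These graphs
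model conflicts between jobs that occupy several time slots or several machines,
and they also arise in computational biology (see~\cite{Butman10,Francis15}).
A clique in a unit 3-track graph is a particularly simple object: a set of points
of $\mathbb R^3$, every two of which are at distance at most 1 in at least one
coordinate.

\cli can be solved in polynomial time in interval graphs, in circular-arc graphs,
and in 2-track graphs~\cite{Koenig09}. Butman et al.~\cite{Butman10} proved it
NP-hard in 3-interval graphs. They asked about 2-interval graphs, and whether the
problem is APX-hard for some fixed $t$. Jiang~\cite{Jiang12} showed APX-hardness
for 3-track graphs. Francis, Gon\c{c}alves, and Ochem~\cite{Francis15} then
examined all the above classes. They gave a $t$-approximation for represented
graphs, and they established APX-hardness for most of the classes not known to be
tractable.

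For unit 2-interval graphs and unit 3-track graphs, and hence for unit 3-circular
track graphs, they only obtained NP-hardness. Their reduction goes through a
grid embedding of a planar graph, so it says nothing about approximation schemes.
To our knowledge the existence of such schemes has remained open. We rule them
out.

\begin{theorem}\label{thm:main}
\cli is APX-hard in unit 2-interval graphs, in unit 3-track graphs, and in unit
3-circular track graphs, even when a representation is given.
\end{theorem}

\Cref{tab:summary} shows the resulting picture. For unit intervals on a line
and for unit tracks, every value of $t$ is now either polynomial or APX-hard.
We do not settle the case of unit 2-circular track graphs, for which we know
neither a polynomial-time algorithm nor a proof of NP-hardness.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
 & $t=2$ & $t=3$ & $t\geqslant 4$\\ \hline
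$t$-interval & APX-hard & APX-hard & APX-hard\\
unit $t$-interval & \textbf{APX-hard} & APX-hard & APX-hard\\
$t$-track & P & APX-hard & APX-hard\\
unit $t$-track & P & \textbf{APX-hard} & APX-hard\\
(unit) $t$-circular interval & APX-hard & APX-hard & APX-hard\\
$t$-circular track & APX-hard & APX-hard & APX-hard\\
unit $t$-circular track & open & \textbf{APX-hard} & APX-hard
\end{tabular}
\caption{The complexity of \cli. The bold entries are new, and were only known to
be NP-hard. For the other entries see~\cite{Francis15}.}
\label{tab:summary}
\end{table}

\paragraph*{Arbitrary permutations and increasing maps}

We think in terms of the complement graph, where the problem is \textsc{Maximum
Independent Set} (\mis). Two groups of intervals that nearly touch can compare
two numbers, and two opposite comparisons test an equality. A hardness proof also
needs to list the edges of the input graph in two unrelated orders, one for each
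endpoint. This is done by a kind of vertex with two parameters that are set
independently, and which therefore carries an arbitrary permutation. Such vertices
appear in~\cite{Francis15}, and axis-parallel rectangles play the same role in the
work of Bonnet, Grelier, and Miltzow~\cite{Bonnet20}.

With two unit intervals on one line, it turns out that there is room for such a
vertex. We obtain the complement of the 4-subdivision of every graph. Francis et
al.\ had achieved this with intervals of different lengths.

With three unit tracks, an equality test uses two tracks, so two tests on the same
vertex share a track. We are only able to encode \emph{increasing} maps. One can
sort a permutation with logarithmically many layers of increasing maps, but the gap
of the reduction then drops by a logarithmic factor. Instead we transmit the
values through an error-correcting code that is decoded at \emph{translated}
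positions. The point is that translations of $\mathbb Z^m$ are increasing for the
lexicographic order.

The ingredients of this step are classical: local decoding of Hadamard and
Reed--Muller codes, proof composition~\cite{AroraSafra98,ALMSS98}, and the monotone
expanders of Bourgain and Yehudayoff~\cite{Bourgain13}. Probabilistically checkable
proofs (PCPs) with a prescribed wiring, namely de Bruijn graphs, were built by
Dinur and Meir~\cite{DinurMeir11}. That lexicographic products preserve increasing
maps was exploited by Dvir and Wigderson~\cite{DvirW10}. Dujmovi\'c, Sidiropoulos,
and Wood~\cite{Dujmovic16} reduced the number of increasing maps describing an
expander to three, and \cref{lem:two-maps} is in the same spirit.

\paragraph*{Organization of the paper}

\Cref{sec:prelim} fixes the notation and states the external results that we use.
\Cref{sec:two} deals with unit 2-interval graphs. In \cref{sec:ordered} we prove
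that \mis is APX-hard when the edges are given by a bounded number of increasing
maps. In \cref{sec:three} we transfer this to unit 3-track graphs.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Sets and graphs}

We write $[n]$ for $\{1,\ldots,n\}$, and logarithms are in base 2. A product of
linearly ordered sets is always ordered lexicographically, with the leftmost
coordinate most significant. An \emph{increasing map} is a partial function $f$
between linearly ordered sets such that $f(x)<f(y)$ whenever $x<y$ are in its
domain $\dom f$.

The complement of a graph $G$ is $\overline G$, and $\alpha(G)$ is its independence
number. The graph $\Subd_4(G)$ is obtained by replacing each edge of $G$ with a
path having four inner vertices. Subdividing one edge twice increases the
independence number by exactly one~\cite{Poljak74}. Hence
$\alpha(\Subd_4(G))=\alpha(G)+2|E(G)|$.

We call a maximization problem \emph{APX-hard} if it is NP-hard to approximate its
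optimum value within some constant ratio smaller than 1. This is the case for
\mis in cubic graphs~\cite{Alimonti00}.

\paragraph*{Interval notations}

Let $\lambda\geqslant 2$ be an integer. For a \emph{base} $\beta\in\frac12\mathbb Z$
and an integer \emph{offset} $x$ with $|x|\leqslant\lambda/8$, we set
\[
\iv{\beta}{x}:=\left[\lambda\beta+x,\ \lambda\beta+x+\lambda-\tfrac12\right].
\]
All these intervals have the same length. In each construction the offsets are
polynomially bounded, and we take $\lambda$ to be eight times a bound on them.

\begin{lemma}\label{lem:intervals}
Let $\beta\leqslant\beta'$. The intervals $\iv{\beta}{x}$ and $\iv{\beta'}{x'}$
intersect if $\beta'-\beta\leqslant 1/2$, and are disjoint if
$\beta'-\beta\geqslant 3/2$. If $\beta'-\beta=1$, they are disjoint if and only if
$x'\geqslant x$.
\end{lemma}
\begin{proof}
They are disjoint exactly when their left endpoints are more than $\lambda-1/2$
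apart. This distance is at most $3\lambda/4$ in the first case, at least
$5\lambda/4$ in the second, and equal to the integer $\lambda+x'-x$ in the third.
\end{proof}

\paragraph*{Constraint systems, expanders, and proofs}

A \emph{system} is a finite list of constraints on Boolean variables. A constraint
consists of a nonempty tuple of variables, possibly with repetitions, and a set of
allowed tuples of values. We write $\viol_\Gamma(\sigma)$ for the number of
constraints of $\Gamma$ violated by the assignment $\sigma$. A system is
\emph{$(q,d)$-bounded} if every constraint has arity at most $q$ and every variable
is in at most $d$ constraints.

We need three known results. The first is the PCP theorem with bounded occurrences.

\begin{theorem}[\cite{AroraSafra98,ALMSS98,PY91}]\label{thm:pcp}
There are $d$ and $\varepsilon>0$ such that, for $(3,d)$-bounded systems on $K$
variables, it is NP-hard to distinguish those that are satisfiable from those in
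which every assignment violates at least $\varepsilon K$ constraints.
\end{theorem}

The second is the existence of assignment testers of polynomial size. We state it
with the auxiliary symbols written in binary.

\begin{theorem}[Dinur~\cite{Dinur07}]\label{thm:tester}
There are constants $q$ and $\rho>0$, and a polynomial-time algorithm that turns a
Boolean circuit, accepting a nonempty set $S\subseteq\{0,1\}^n$, into a system of
arity at most $q$ on $n$ input variables and some auxiliary variables, such that:
\begin{itemize}
\item every $x\in S$ extends to a satisfying assignment, and
\item if $x$ is at Hamming distance $\delta n$ from $S$, then every extension of $x$
violates at least a fraction $\rho\delta$ of the constraints.
\end{itemize}
\end{theorem}

The third is the existence of monotone expanders.

\begin{theorem}[Bourgain and Yehudayoff~\cite{Bourgain13}]\label{thm:expander}
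There are constants $\Delta$ and $\eta>0$, and an algorithm that outputs, in time
polynomial in $n$, increasing maps $\gamma_1,\ldots,\gamma_\Delta$ from $[n]$ to $[n]$
with the following property. For every $S\subseteq[n]$ with $|S|\leqslant n/2$, there
are at least $\eta|S|$ pairs $(y,j)$ with $y\in S\cap\dom\gamma_j$ and
$\gamma_j(y)\notin S$.
\end{theorem}

The original statement gives vertex expansion for all large $n$, which implies the
above. For the finitely many other values of $n$, one can use the maps
$y\mapsto y\pm1$.

To \emph{tie} variables $x_1,\ldots,x_n$ is to add all the constraints
$x_y=x_{\gamma_j(y)}$. If $v$ of them are violated, then at most $v/\eta$ of the
variables differ from their majority value. This follows by applying
\cref{thm:expander} to the minority.

\section{Two unit intervals on a line}\label{sec:two}

\begin{theorem}\label{thm:subd}
For every graph $G$, the graph $\overline{\Subd_4(G)}$ is a unit 2-interval graph.
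A representation can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $x_1,\ldots,x_n$ be the vertices of $G$. Orient its $m$ edges arbitrarily. The
$k$-th edge has head $x_{h(k)}$ and tail $x_{t(k)}$, and we number the edges so that
$h$ is nondecreasing. In $\Subd_4(G)$ this edge becomes the path
$x_{h(k)},a_k,b_k,c_k,d_k,x_{t(k)}$. Set $\theta(k):=(m+1)h(k)+k$, which is strictly
increasing in $k$. The intervals are as follows.
\[
\begin{array}{c|ll}
x_i & \iv{0}{(m+1)i} & \iv{2}{(m+1)i+m}\\[2pt]
a_k & \iv{1}{\theta(k)} & \iv{9/2}{-k}\\[2pt]
b_k & \iv{0}{\theta(k)} & \iv{7/2}{-k}\\[2pt]
c_k & \iv{5/2}{-k} & \iv{9/2}{-k}\\[2pt]
d_k & \iv{1}{(m+1)t(k)} & \iv{7/2}{-k}
\end{array}
\]
We show that two vertices get disjoint sets exactly when they are adjacent in
$\Subd_4(G)$, using \cref{lem:intervals} throughout.

Two vertices of the same kind share a base, so they intersect. The pairs of kinds
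$(x,b)$, $(a,c)$, $(a,d)$, and $(b,d)$ also share a base, and the pair $(x,c)$ has the
bases $2$ and $5/2$. All such vertices intersect, as required.

Five pairs of kinds remain. For each of them, two of the four pairs of intervals
have bases differing by exactly 1, and the other two have bases differing by at
least $3/2$. Disjointness is thus equivalent to two inequalities.
\begin{itemize}
\item For $x_i$ and $a_k$, they read $(m+1)i\leqslant\theta(k)\leqslant(m+1)i+m$.
This means $h(k)=i$.
\item For $a_k$ and $b_l$, they read $\theta(k)\geqslant\theta(l)$ and
$-k\geqslant-l$. This means $k=l$.
\item For $b_l$ and $c_k$, they read $-l\geqslant-k$ and $-k\geqslant-l$. This means
$k=l$.
\item For $c_k$ and $d_l$, they are the same as in the previous item.
\item For $d_k$ and $x_i$, they read $(m+1)i\leqslant(m+1)t(k)\leqslant(m+1)i+m$.
This means $t(k)=i$.
\end{itemize}
These are precisely the edges of $\Subd_4(G)$.
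\end{proof}

\begin{corollary}\label{cor:two}
\cli is APX-hard in unit 2-interval graphs. Unless the Exponential-Time Hypothesis
fails, it cannot be solved in time $2^{o(N)}$ in $N$-vertex unit 2-interval graphs.
Both statements hold when a representation is given.
\end{corollary}

\begin{proof}
Let $G$ be a cubic graph on $n$ vertices, so that $\alpha(G)\geqslant n/4$. The clique
number of $\overline{\Subd_4(G)}$ is $\alpha(G)+3n\leqslant13\alpha(G)$. Approximating
it within $1-\varepsilon$ thus approximates $\alpha(G)$ within $1-13\varepsilon$.

Under the Exponential-Time Hypothesis, \mis cannot be solved in time $2^{o(n+m)}$ in
graphs with $n$ vertices and $m$ edges~\cite{IPZ01}. The second statement follows,
since $\Subd_4(G)$ has $n+4m$ vertices.
\end{proof}

\section{Ordered systems and routers}\label{sec:ordered}

A graph $G$ with linearly ordered vertices is \emph{given by} increasing maps
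$f_1,\ldots,f_D$ on $V(G)$ if the pairs $\{u,f_j(u)\}$ list every edge of $G$ exactly
once, and nothing else. This section establishes the starting point of our second
reduction.

\begin{theorem}\label{thm:ordered-mis}
There are constants $D$ and $\varepsilon>0$ for which the following is NP-hard. For
an integer $\tau$ and a graph $G$ given by $D$ increasing maps, distinguish
$\alpha(G)=\tau$ from $\alpha(G)\leqslant\tau-\varepsilon|V(G)|$.
\end{theorem}

We first work with constraint systems.

\begin{definition}
An \emph{ordered system of width $w$} is a system whose variables are partitioned
into at most $w$ linearly ordered \emph{tables}, and whose constraints are partitioned
into at most $w$ linearly ordered \emph{families}, as follows. Within a family, all
the constraints have the same arity, which is at most $w$. For each family and each
$j$, sending a constraint to its $j$-th variable is an increasing map into a single
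table. The \emph{size} of the system is its number of variables.
\end{definition}

In such a system each variable is in at most $w^2$ constraints. We use three
operations.
\begin{itemize}
\item Two ordered systems can be glued by identifying two tables with the same index
set. The width of the result is at most the sum of the widths.
\item For linearly ordered sets $Y$ and $Z$, the system $Y\times\Sigma\times Z$ consists
of one disjoint copy of $\Sigma$ for each $(y,z)\in Y\times Z$. Each table or family
$T$ becomes $Y\times T\times Z$. The width does not change.
\item If a table $F$ is indexed by $[M]\times U$, we \emph{tie its first coordinate} by
tying $F(1,u),\ldots,F(M,u)$ for every $u\in U$. This adds $\Delta$ families, because
$(y,u)\mapsto(\gamma_j(y),u)$ is increasing.
\end{itemize}

Our main gadget copies a table while permuting it.

\begin{definition}
Let $\pi$ be a permutation of $[M]$. A \emph{router} for $\pi$, of \emph{multiplicity}
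$L$ and \emph{cost} $\kappa$, is an ordered system of width at most $\kappa$ and size at
most $\kappa ML$. It has two distinguished tables $A$ and $B$, both indexed by
$[M]\times[L]$, and it satisfies:
\begin{description}
\item[(R1)] For every $g:[M]\to\{0,1\}$, there is a satisfying assignment with
$A(y,u)=g(y)$ and $B(y,u)=g(\pi(y))$ for all $y$ and $u$.
\item[(R2)] If an assignment violates $v$ constraints, then $B(y,u)\neq A(\pi(y),u)$
for at most $\kappa v$ pairs $(y,u)$.
\end{description}
A function $L$ is \emph{routable} if there is a constant $\kappa$ such that, for every
permutation of every $[M]$, a router of multiplicity $L(M)$ and cost $\kappa$ can be
computed in time polynomial in $M\cdot L(M)$.
\end{definition}

Routers allow us to simulate any bounded system.

\begin{lemma}\label{lem:simulation}
Let $L$ be routable, and let $q,d$ be constants. There is a constant $\kappa$ with the
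following property. From a $(q,d)$-bounded system $\Gamma$ with variable set $[K]$, one
can compute, in time polynomial in $K\cdot L(K)$, an ordered system $\Sigma$ of width at
most $\kappa$ and size at most $\kappa K L(K)$. It has a table $X$ indexed by
$[K]\times[L(K)]$, and:
\begin{description}
\item[(S1)] If $\sigma$ satisfies $\Gamma$, then $X(i,u):=\sigma(i)$ extends to a
satisfying assignment of $\Sigma$.
\item[(S2)] If an assignment violates $v$ constraints of $\Sigma$, then
$\sum_u\viol_\Gamma(X(\cdot,u))\leqslant\kappa v$.
\end{description}
\end{lemma}

\begin{proof}
By repeating variables, we may assume that every constraint has arity exactly $q$.
Greedily split the constraints into at most $qd$ groups, so that constraints of the
same group have no variable in common. A group $R$ has at most $K$ constraints, which
we number $1,\ldots,|R|$. For $j\in[q]$, sending $i$ to the $j$-th variable of the
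$i$-th constraint of $R$ is injective. Extend this map to a permutation $\pi_{R,j}$ of
$[K]$.

For each $R$ and $j$, take a router for $\pi_{R,j}$. Identify its table $A$ with $X$,
and call $X_{R,j}$ its table $B$. For each $R$, add a family indexed by
$[|R|]\times[L(K)]$. Its constraint $(i,u)$ applies the $i$-th constraint of $R$ to
$X_{R,1}(i,u),\ldots,X_{R,q}(i,u)$.

Now (S1) follows from (R1). Suppose that $X(\cdot,u)$ violates the $i$-th constraint of
$R$. Then either the new constraint $(i,u)$ is violated, or
$X_{R,j}(i,u)\neq X(\pi_{R,j}(i),u)$ for some $j$. So (S2) follows from (R2).
\end{proof}

We need a routable function of polynomial growth. We start with an exponential one.

\begin{lemma}\label{lem:base}
The function $M\mapsto M^M$ is routable.
\end{lemma}

\begin{proof}
Let $Z:=[M]^M$ and $Z^+:=[M+1]^M$, so that $|Z^+|\leqslant3|Z|$. Let $\mathbf e_y$ be the
$y$-th unit vector of $\mathbb Z^M$. The tables $A$ and $B$ are indexed by $[M]\times Z$.
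A third table $F$ is indexed by $[M]\times Z^+$, and we tie its first coordinate. We add
two families indexed by $(y,z)\in[M]\times Z$:
\[
A(y,z)=F(y,z)\oplus F(y,z+\mathbf e_y),\qquad
B(y,z)=F(y,z)\oplus F(y,z+\mathbf e_{\pi(y)}).
\]
A map $(y,z)\mapsto(y,z+s(y))$ is increasing, whatever the vectors $s(y)$ are. Hence the
system is ordered, of constant width.

For (R1), take $F(y,z):=\sum_{i\in[M]}z_i\,g(i)\bmod2$.

For (R2), call an entry $F(y,z)$ \emph{bad} if it differs from the majority value of
$F(\cdot,z)$. There are at most $v/\eta$ bad entries. Assume that
$B(y,z)\neq A(\pi(y),z)$, and that the constraints defining these two values both hold.
Then one of the entries
\[
F(y,z),\quad F(y,z+\mathbf e_{\pi(y)}),\quad F(\pi(y),z),\quad
F(\pi(y),z+\mathbf e_{\pi(y)})
\]
is bad. Each of these four positions is an injective function of $(y,z)$. So at most
$v+4v/\eta$ pairs $(y,z)$ satisfy $B(y,z)\neq A(\pi(y),z)$.
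\end{proof}

To lower the multiplicity, we use a shorter code. It is read at polylogarithmically
many translated positions instead of two.

\begin{lemma}\label{lem:code}
Given $M\geqslant16$, one can compute in time $M^{O(1)}$ the following objects:
\begin{itemize}
\item positive integers $k,m,p$ with $k=(\log M)^{O(1)}$ and $(mp)^m=M^{O(1)}$;
\item vectors $s_j(y)\in\{0,\ldots,p-1\}^m$, for $j\in[k]$ and $y\in[M]$;
\item circuits of size $k^{O(1)}$ accepting nonempty sets $C_0,C_1\subseteq\{0,1\}^k$.
\end{itemize}
They have two properties.
\begin{enumerate}
\item A word of $C_0$ and a word of $C_1$ differ in at least $k/4$ positions.
\item For every $g:[M]\to\{0,1\}$, there are functions
$\phi_1,\ldots,\phi_k:\mathbb Z^m\to\{0,1\}$ such that
$\big(\phi_j(z+s_j(y))\big)_{j\in[k]}\in C_{g(y)}$ for all $y\in[M]$ and $z\in\mathbb Z^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell:=\lceil\log M\rceil$ and $m:=\lceil\log M/\log\log M\rceil$, so that
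$\ell^m\geqslant M$. Take a prime $p$ with $2m\ell<p\leqslant4m\ell$. Since
$mp=O(\log^3M)$, we have $(mp)^m=M^{O(1)}$. Assign distinct points
$\hat y\in\{0,\ldots,\ell-1\}^m\subseteq\mathbb F_p^m$ to the elements $y\in[M]$.

Let $r:=\lceil\log p\rceil$. For $x\in\mathbb F_p$ and $a\in\{0,1\}^r$, let $H_a(x)$ be the
inner product, modulo 2, of $a$ with the binary expansion of $x$. The indices $j$ are the
pairs $(i,a)\in(\mathbb F_p\setminus\{0\})\times\{0,1\}^r$, so $k=(p-1)2^r$. Define
\[
C_b:=\big\{\,(H_a(P(i)))_{(i,a)}\ :\ P\in\mathbb F_p[T],\ \deg P\leqslant m\ell,\ P(0)=b\,\big\}.
\]
Membership in $C_b$ can be tested in time $k^{O(1)}$ by interpolation. Two distinct
polynomials of degree at most $m\ell\leqslant(p-1)/2$ differ on at least half of the
nonzero $i$. For each such $i$, their encodings differ for half of the $a$. This proves
the first property.

For $j=(i,a)$, let $s_j(y)$ be the vector $i^{-1}\hat y$, with its coordinates taken in
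$\{0,\ldots,p-1\}$. Given $g$, interpolate a polynomial $\hat g$ on $\mathbb F_p^m$, of
degree less than $\ell$ in each variable, with $\hat g(\hat y)=g(y)$ for all $y$. Set
$\phi_j(z):=H_a(\hat g(iz))$, where $z$ is reduced modulo $p$. Then
$\phi_j(z+s_j(y))=H_a(P(i))$ for the polynomial $P(T):=\hat g(\hat y+Tz)$. It has degree at
most $m\ell$, and $P(0)=g(y)$.
\end{proof}

The next lemma provides a small bounded system that decodes such words. Its proof
combines \cref{thm:tester} with the degree reduction of Papadimitriou and
Yannakakis~\cite{PY91}.

\begin{lemma}\label{lem:inner}
From the circuits of \cref{lem:code}, one can compute in time $k^{O(1)}$ an
$(O(1),O(1))$-bounded system $\Gamma$ with variable set $[K]$, two disjoint sets
$I,J\subseteq[K]$ with $|I|=|J|=\Omega(K)$, and a map $j:I\to[k]$, such that:
\begin{enumerate}
\item For $b\in\{0,1\}$ and $w\in C_b$, some satisfying assignment equals $b$ on all of
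$J$, and equals $w_{j(i)}$ on each $i\in I$.
\item If two assignments $\sigma$ and $\sigma'$ differ on $t$ variables of $I$, then they
differ on $O\big(t+\viol_\Gamma(\sigma)+\viol_\Gamma(\sigma')\big)$ variables of $J$.
\end{enumerate}
All the hidden constants are absolute.
\end{lemma}

\begin{proof}
Apply \cref{thm:tester} to the set
$S:=\{(b,\ldots,b,w): b\in\{0,1\},\ w\in C_b\}\subseteq\{0,1\}^{2k}$, where $b$ is repeated
$k$ times. By repeating every constraint $2k$ times, we may assume that the number $T$ of
constraints is a multiple of $2k$.

Replace each occurrence of a variable by a fresh copy. Give each of the $2k$ input
variables $T/(2k)$ further \emph{spare} copies. Finally, tie together all the copies of
each variable. This is $\Gamma$. It is bounded, and $K\leqslant(q+1)T$. Let $J$ consist of
the spare copies of the first $k$ input variables, and let $I$ consist of the other spare
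copies. For $i\in I$, let $j(i)$ be the position of $w$ that $i$ is a copy of. We have
$|I|=|J|=T/2$, and the first property is clear.

Let $\sigma$ violate $v$ constraints of $\Gamma$. Give each original variable the majority
value of its copies. At most $v/\eta$ copies differ from this value, so at most $v+v/\eta$
original constraints are violated. By \cref{thm:tester}, the input part is at relative
distance $O(v/T)$ from $S$. Each input variable accounts for the same share of the $T$
spare copies. Hence there are $b$ and $w\in C_b$ such that, with $O(v)$ exceptions,
$\sigma$ equals $b$ on $J$ and $w_{j(i)}$ on $i\in I$.

Define $v'$, $b'$, and $w'$ in the same way from $\sigma'$. If $b=b'$, the two assignments
differ on $O(v+v')$ variables of $J$. If $b\neq b'$, then $w_{j(i)}\neq w'_{j(i)}$ for at
least $|I|/4$ elements $i\in I$. In that case $|J|=|I|\leqslant4t+O(v+v')$, and the second
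property holds as well.
\end{proof}

\begin{lemma}\label{lem:step}
If $L$ is routable, then so is a function $L^+$ such that, for $M\geqslant16$,
\[
L^+(M)\leqslant M^{O(1)}\cdot L(K)\qquad\text{for some }K=K(M)\leqslant(\log M)^{O(1)}.
\]
\end{lemma}

\begin{proof}
For $M<16$ we use \cref{lem:base}. Otherwise, take the objects of
\cref{lem:code,lem:inner}, which depend only on $M$. Apply \cref{lem:simulation} to
$\Gamma$. We get an ordered system $\Sigma$ with a table $X$ indexed by $[K]\times U$, where
$U:=[L(K)]$. Let $Z:=[mp]^m$ and $Z^+:=[mp+p]^m$. Then $|Z^+|\leqslant3|Z|$, and
$z+s_j(y)\in Z^+$ for every $z\in Z$.

The router for $\pi$ contains two disjoint copies of $[M]\times\Sigma\times Z$. In them, the
table $X$ becomes $X_A$ and $X_B$ respectively, both indexed by
$[M]\times[K]\times U\times Z$. We add the tables $A$ and $B$, indexed by
$[M]\times J\times U\times Z$. The multiplicity is thus $L^+(M):=|J|\,L(K)\,|Z|$. We also add
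a table $F$ indexed by $[M]\times I\times U\times Z^+$, and we tie its first coordinate.
There are four more families, indexed by the tuples $(y,i,u,z)$:
\begin{align}
X_A(y,i,u,z)&=F\big(y,i,u,z+s_{j(i)}(y)\big) &&(i\in I),\label{eq:a}\\
X_B(y,i,u,z)&=F\big(y,i,u,z+s_{j(i)}(\pi(y))\big) &&(i\in I),\label{eq:b}\\
A(y,i,u,z)&=X_A(y,i,u,z) &&(i\in J),\label{eq:c}\\
B(y,i,u,z)&=X_B(y,i,u,z) &&(i\in J).\label{eq:d}
\end{align}
The translation applied to $z$ depends only on more significant coordinates, so all the
maps involved are increasing. The width is constant. Since $K=O(|J|)$, the size is
$O(M\cdot L^+(M))$.

We check (R1). Given $g$, take the functions $\phi_j$ of \cref{lem:code}, and set
$F(y,i,u,z):=\phi_{j(i)}(z)$. This does not depend on $y$, so the ties hold. Fix $y$ and $z$.
The word $w:=(\phi_j(z+s_j(y)))_j$ belongs to $C_{g(y)}$. By \cref{lem:inner}, it gives a
satisfying assignment $\sigma$ of $\Gamma$ that equals $g(y)$ on $J$. Set
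$X_A(y,i,u,z):=\sigma(i)$ for all $i$ and $u$, and extend this to the copy $(y,z)$ of $\Sigma$
using (S1). Do the same for $X_B$, with $\pi(y)$ in place of $y$. With $A=g(y)$ and
$B=g(\pi(y))$, all of \eqref{eq:a}--\eqref{eq:d} hold.

We check (R2). Consider an assignment that violates $v$ constraints. For each triple
$(y,u,z)$, we compare two assignments of $\Gamma$:
\[
\sigma_{y,u,z}:=X_A(\pi(y),\cdot,u,z)\qquad\text{and}\qquad
\sigma'_{y,u,z}:=X_B(y,\cdot,u,z).
\]
By (S2), applied to every copy of $\Sigma$, all these assignments together violate $O(v)$
constraints of $\Gamma$.

Suppose that $\sigma_{y,u,z}$ and $\sigma'_{y,u,z}$ differ on some $i\in I$, and let
$z':=z+s_{j(i)}(\pi(y))$. Then \eqref{eq:a} fails at $(\pi(y),i,u,z)$, or \eqref{eq:b} fails at
$(y,i,u,z)$, or $F(\pi(y),i,u,z')\neq F(y,i,u,z')$. In the last case, one of these two entries
differs from the majority value of $F(\cdot,i,u,z')$. At most $v/\eta$ entries of $F$ differ
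from their majority value, and both positions are injective functions of $(y,i,u,z)$. So the
total number of differences on $I$, over all triples, is at most $v+2v/\eta$.

Summing the second property of \cref{lem:inner} over all triples, the total number of
differences on $J$ is $O(v)$. By \eqref{eq:c} and \eqref{eq:d}, we get
$B(y,i,u,z)\neq A(\pi(y),i,u,z)$ for only $O(v)$ tuples.
\end{proof}

\begin{corollary}\label{cor:poly}
Some polynomially bounded function is routable.
\end{corollary}

\begin{proof}
Applying \cref{lem:step} to \cref{lem:base} gives the multiplicity
$M^{O(1)}K^K\leqslant2^{(\log M)^{O(1)}}$. Applying it once more gives
$M^{O(1)}\cdot2^{(\log\log M)^{O(1)}}=M^{O(1)}$. The lemma is used only twice, so the cost
remains an absolute constant.
\end{proof}

We finish with the usual conflict graph of a constraint system~\cite{FGLSS96}.

\begin{proof}[Proof of \cref{thm:ordered-mis}]
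Let $\Gamma$ be an instance of \cref{thm:pcp}, with $K$ variables. By
\cref{lem:simulation,cor:poly}, we compute in polynomial time an ordered system $\Sigma$ of
constant width $w$ and size $N=O(K\cdot L(K))$. If $\Gamma$ is satisfiable, then so is $\Sigma$.
In the other case of \cref{thm:pcp}, property (S2) shows that every assignment violates
$\Omega(K\cdot L(K))=\Omega(N)$ constraints of $\Sigma$.

The graph $G$ has a clique $\{(x,0),(x,1)\}$ for each variable $x$ of $\Sigma$. For each
constraint $C$, it has a clique made of the pairs $(C,a)$, where $a$ is an allowed tuple. If $x$
is the $j$-th variable of $C$, then $(C,a)$ is also adjacent to $(x,1-a_j)$. Let $\tau$ be the
number of variables plus the number of constraints. There are at most $wN$ constraints, so
$|V(G)|=O(N)$.

Clearly $\alpha(G)\leqslant\tau$, with equality if $\Sigma$ is satisfiable. Conversely, an
independent set of size $\tau-\mu$ misses $\mu$ of the cliques. Give each variable the value that
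the set selects, or 0 if there is none. A constraint can be violated only if its own clique, or
the clique of one of its variables, is missed. So at most $w^2\mu$ constraints are violated. In
the negative case we therefore have $\mu=\Omega(N)=\Omega(|V(G)|)$.

It remains to order $V(G)$. Form one block for each table and each value in $\{0,1\}$, ordered
like the table. Form one block for each family and each tuple $a$, ordered like the family.
Concatenate these $O(1)$ blocks in any order. There is no edge inside a block. Between two
blocks, each edge joins two copies of the same variable, or two copies of the same constraint,
or a constraint and its $j$-th variable for some $j\leqslant w$. Each of these relations is an
increasing map. After removing repeated edges, which only restricts the maps, $G$ is given by
$O(1)$ increasing maps.
\end{proof}

\section{Three unit tracks}\label{sec:three}

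Let $\varphi$ and $\psi$ be increasing maps from $[n]$ to $[n]$, with $\varphi(i)<i$ for every
$i\in\dom\varphi$. We define the graph $Q(n,\varphi,\psi)$ as the union of the following paths:
\[
\begin{array}{ll}
a_i,\ e_i,\ b_i & \text{for } i\in[n],\\
a_i,\ o_i,\ b_{\varphi(i)} & \text{for } i\in\dom\varphi,\\
a_i,\ c_i,\ d_i,\ b_{\psi(i)} & \text{for } i\in\dom\psi.
\end{array}
\]
The six kinds of vertices, and their rough positions on the tracks, come from the construction
that Francis et al.~\cite{Francis15} use for grids. There, the links are fixed shifts of the
indices. We show that suitable offsets accommodate any $\varphi$ and $\psi$.

\begin{lemma}\label{lem:represent}
The graph $\overline{Q(n,\varphi,\psi)}$ is a unit 3-track graph. A representation can be
computed in polynomial time.
\end{lemma}

\begin{proof}
Set $\nu(i):=(n+1)i$. For $i\in[n]$, let $i^*$ be the largest element of $\dom\varphi$ that is at
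most $i$. Set $\mu(i):=(n+1)\varphi(i^*)+(i-i^*)$, or $\mu(i):=i$ if there is no such element.
Both $\mu$ and $\nu$ are strictly increasing. Moreover
\[
\mu(i)=\nu(\varphi(i))\ \text{ for } i\in\dom\varphi,\qquad\text{and}\qquad
\mu(i)\leqslant(n+1)(i-1)+n<\nu(i)\ \text{ for all } i.
\]
The intervals are as follows.
\[
\begin{array}{c|lll}
 & \text{track 1} & \text{track 2} & \text{track 3}\\ \hline
a_i & \iv{2}{i} & \iv{0}{\mu(i)} & \iv{1}{i}\\[2pt]
b_i & \iv{0}{i} & \iv{2}{\nu(i)} & \iv{3/2}{-i}\\[2pt]
c_i & \iv{1}{i} & \iv{2}{\nu(\psi(i))} & \iv{2}{i}\\[2pt]
d_i & \iv{2}{i} & \iv{1}{\nu(\psi(i))} & \iv{1/2}{-\psi(i)}\\[2pt]
e_i & \iv{1}{i} & \iv{1}{\mu(i)} & \iv{5/2}{-i}\\[2pt]
o_i & \iv{1}{\varphi(i)} & \iv{1}{\mu(i)} & \iv{0}{i}
\end{array}
\]
We use \cref{lem:intervals} again. Two vertices of the same kind intersect. The pairs of kinds
$(a,d)$, $(c,e)$, $(c,o)$, and $(e,o)$ intersect on track 1. The pairs $(b,c)$, $(d,e)$, and
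$(d,o)$ intersect on track 2. The pair $(a,b)$ intersects on track 3.

For the seven other pairs, the next table gives the condition for being disjoint on each track.
A dash means that the bases differ by at least $3/2$, so that there is no condition.
\[
\begin{array}{c|ccc|c}
 & \text{track 1} & \text{track 2} & \text{track 3} & \text{all three}\\ \hline
a_i,\ e_j & i\geqslant j & \mu(j)\geqslant\mu(i) & - & i=j\\
b_i,\ e_j & j\geqslant i & \nu(i)\geqslant\mu(j) & i\geqslant j & i=j\\
a_i,\ o_j & i\geqslant\varphi(j) & \mu(j)\geqslant\mu(i) & i\geqslant j & i=j\\
b_i,\ o_j & \varphi(j)\geqslant i & \nu(i)\geqslant\nu(\varphi(j)) & - & i=\varphi(j)\\
a_i,\ c_j & i\geqslant j & - & j\geqslant i & i=j\\
d_i,\ c_j & i\geqslant j & \nu(\psi(j))\geqslant\nu(\psi(i)) & - & i=j\\
b_i,\ d_j & - & \nu(i)\geqslant\nu(\psi(j)) & \psi(j)\geqslant i & i=\psi(j)
\end{array}
\]
In every row, two of the conditions are together equivalent to the equality in the last column.
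Only the second and third rows have a further condition. It holds when $i=j$, because
$\mu(i)<\nu(i)$ and $\varphi(i)<i$. Hence two vertices are disjoint on all three tracks exactly
when they are adjacent in $Q(n,\varphi,\psi)$.
\end{proof}

We now reduce a bounded number of increasing maps to the two maps $\varphi$ and $\psi$. Each
vertex is duplicated along a binary tree of constant depth, so that every map gets its own copies
of the vertices.

\begin{lemma}\label{lem:two-maps}
Let $D$ be a constant, and let $G$ be given by increasing maps $f_1,\ldots,f_D$. One can compute
in polynomial time a graph $Q=Q(n,\varphi,\psi)$ with $n=O(|V(G)|)$, and an integer
$s\geqslant0$, such that $\alpha(Q)=\alpha(G)+s$.
\end{lemma}

\begin{proof}
Let $h$ be the least integer with $2^h\geqslant2D$. We define a set of \emph{nodes}, arranged in
layers.
\begin{itemize}
\item For $0\leqslant\ell\leqslant2h$, layer $\ell$ consists of the triples $(\ell,t,v)$ with
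$t\in[2^{\lceil\ell/2\rceil}]$ and $v\in V(G)$.
\item Layer $2h+1$ consists of the pairs $(j,u)$ with $j\in[D]$ and $u\in\dom f_j$.
\end{itemize}
We list the layers by \emph{decreasing} index, and each layer lexicographically. This identifies
the nodes with $[n]$, where $n=O(|V(G)|)$. The two maps are
\[
\begin{array}{lll}
\varphi(\ell,t,v)=(\ell+1,2t-1,v), & \psi(\ell,t,v)=(\ell+1,2t,v) & \text{for even }\ell<2h,\\[2pt]
\varphi(\ell,t,v)=(\ell+1,t,v)\ \text{ if $t$ is odd}, &
\psi(\ell,t,v)=(\ell+1,t,v)\ \text{ if $t$ is even} & \text{for odd }\ell<2h,\\[2pt]
\varphi(2h,2j-1,u)=(j,u), & \psi(2h,2j,f_j(u))=(j,u) & \text{for }u\in\dom f_j.
\end{array}
\]
Both send each layer into the next one, and are increasing within each layer. For $\psi$ on layer
$2h$, this is because the maps $f_j$ are increasing. So $\varphi$ and $\psi$ are increasing, and
$\varphi(i)<i$.

Call \emph{special} the edges $d_ib_{\psi(i)}$ of $Q$ with $i$ in layer $2h$. Once they are
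removed, the path $a_i,e_i,b_i$ of each node outside layer 0 is attached by exactly one path to
the previous layer. What remains is therefore a forest, with one tree $T_v$ for each $v\in V(G)$.
The tree $T_v$ contains the vertices of $Q$ indexed by the nodes $(\ell,t,v)$ and $(j,v)$. The
special edges correspond to the edges of $G$: the one entering the node $(j,u)$ joins $T_{f_j(u)}$
to $T_u$.

Color each $T_v$ properly in black and white, so that $a_{(0,1,v)}$ is black. For every node $i$,
the vertices $a_i$ and $b_i$ have the same color. Following $\varphi$ preserves this color, and
following $\psi$ changes it. So they are white exactly when $i=(\ell,t,v)$ with $\ell$ odd and $t$
even, and in that case both have degree 2 in $T_v$. The vertices of kinds $c,d,e,o$ also have
degree 2 in $T_v$, except for the $d_i$ with $i$ in layer $2h$, which are black. We conclude that
every white vertex has degree 2 in its tree, and that both endpoints of every special edge are
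black.

Let $s_v$ be the number of white vertices of $T_v$, and let $s:=\sum_vs_v$. The tree $T_v$ has
$2s_v$ edges, and hence $s_v+1$ black vertices. Given an independent set $S$ of $G$, take the black
vertices of $T_v$ for $v\in S$, and its white vertices for $v\notin S$. This is an independent set
of $Q$ of size $|S|+s$.

Conversely, let $S'$ be an independent set of $Q$. Let $S$ be the set of those $v$ for which $S'$
contains all the black vertices of $T_v$. The special edges force $S$ to be independent in $G$, and
$|S'\cap V(T_v)|=s_v+1$ for $v\in S$. For $v\notin S$, root $T_v$ at a black vertex outside $S'$,
and match every white vertex with its unique child. These $s_v$ edges cover all of $T_v$ except the
root, so $|S'\cap V(T_v)|\leqslant s_v$. Therefore $|S'|\leqslant|S|+s\leqslant\alpha(G)+s$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Unit 2-interval graphs are handled by \cref{cor:two}. Let $(G,\tau)$ be an instance of
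\cref{thm:ordered-mis}. We may assume that $1\leqslant\tau\leqslant|V(G)|$. Compute $Q$ and $s$ by
\cref{lem:two-maps}, and a unit 3-track representation of $\overline Q$ by \cref{lem:represent}.
There is a constant $\kappa$ such that $\tau+s\leqslant\kappa|V(G)|$. The clique number of
$\overline Q$ is $\alpha(G)+s$. It equals $\tau+s$ in the positive case. In the negative case it is
at most
\[
\tau+s-\varepsilon|V(G)|\ \leqslant\ (1-\varepsilon/\kappa)(\tau+s).
\]
Thus \cli is APX-hard in represented unit 3-track graphs. Closing each track into a long enough
circle gives a unit 3-circular track representation of the same graph.
\end{proof}

\end{document}
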